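# The X(3872) in a finite volume with pion recoil and nonperturbative pion exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the energy of the $X(3872)$ in a periodic box from the Galilean-invariant Hamiltonian for $D\bar D^*$ and $D\bar D\pi$ states. The result is Lüscher's equation supplemented by one explicit two-loop lattice sum. It holds for a stable or unstable $D^*$ and contains the full recoil. We prove it for any strength of the pion coupling, with an error $O(L^{-4}\ln L)$ in the energy when the low momentum scales are of order $1/L$. Where three-body states go on shell and the known next-to-leading-order formula diverges, a finite determinant gives the levels with a uniform error $O(L^{-7/2})$. Corrections to the static approximation start at order $\sqrt{m_\pi/m_D}$, and we give this term explicitly. For physical masses, recoil reduces the coefficient of the leading volume logarithm to 35% of its static value.

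## I. Introduction

The $X(3872)$, discovered by Belle in 2003 [1], has $J^{PC}=1^{++}$ [2] and lies within a few tenths of an MeV of the $D^0\bar D^{*0}$ threshold. It is therefore expected to be mostly a large $S$-wave molecule. The $D^{*0}$ lies only 7 MeV above the $D^0\pi^0$ threshold, so the exchanged pion can be real and the molecule couples to a three-body continuum.

Fleming, Kusunoki, Mehen and van Kolck described this system by XEFT [3], which treats pion exchange as a perturbation in the manner of Ref. [4]. Braaten gave a Galilean-invariant version that keeps the recoil exactly. It has been carried to next-to-leading order (NLO) in the infinite volume [5,6]. The infinite-volume three-body equations have also been solved numerically [7,8].

Lattice calculations [9] use boxes much smaller than the molecule. Building on the two-body theory [10,11], Jansen, Hammer and Jia [12] computed the finite-volume binding energy in XEFT at NLO and found large effects even at $L=20$ fm. Their formula has three limitations:

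- It is of first order in pion exchange, with no bound on the remainder.
- It uses the static approximation $m_\pi/m_D\to0$.
- It diverges when a $D\bar D\pi$ state goes on shell, and at the physical pion mass it was restricted to $5\ \text{fm}\lesssim L\lesssim20$ fm.

They left the Galilean-invariant calculation as an open problem.

Later work has concentrated on general quantization conditions. Three-particle conditions [13] have been adapted to $DD\pi$ [14]. For a stable $D^*$, pion exchange has been included through a plane-wave basis [15] or modified Lüscher equations [16]. These methods neglect only exponentially suppressed terms, although those can be numerically large [17]. They are implicit and are solved numerically. Analytic solutions are known for three weakly interacting particles at threshold [18] and for bound states much smaller than the box [19]. Neither case includes the $X$. To our knowledge, Ref. [12] is still the only explicit result for it with an unstable $D^*$.

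Here we remove the three limitations listed above. We obtain an explicit quantization condition with full recoil, extend it through the three-body singularities, and prove its accuracy without expanding in any coupling. The proof combines the elimination of closed channels, a variational identity, and an expansion about a zero-energy resonance of the kind familiar from Ref. [20]. The main difficulty is that the exchange kernel is singular at zero momentum and has poles in the energy.

Section II defines the Hamiltonian, and Sec. III reduces its spectrum to a finite matrix. The quantization condition is stated and proved in Sec. IV. Section V gives its consequences and Sec. VI our conclusions. The estimates are collected in three appendices.

## II. Galilean-invariant XEFT in the infinite volume

We work at zero total momentum in the $C=+$ sector. The kinetic mass of the $D^*$ is $m_D+m_\pi$. With $\delta=m_{D^*}-m_D-m_\pi$, we define

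$$
\alpha=\frac{m_D}{m_D+m_\pi},\qquad \beta=1-\alpha^2,\qquad M=\frac{m_D(m_D+m_\pi)}{2m_D+m_\pi},\qquad \mu^2=2\alpha m_\pi\delta. \tag{1}
$$

The energy $E$ is counted from the $D\bar D^*$ threshold, and $z=2ME$. The symbol $\int_k$ means $\int d^3k/(2\pi)^3$ in the infinite volume and $L^{-3}\sum_k$ in the box.

A state has a two-body component $\phi(k)\in\mathbb C^3$, where $k$ is the momentum of the pseudoscalar meson. Its three-body component $\xi(k,k')$ is symmetric in the momenta of the $D$ and the $\bar D$. Put

$$p=k'+\alpha k,\qquad p'=k+\alpha k',\qquad D_0=k^2+k'^2+2\alpha\, k\cdot k'.$$

The regulated Hamiltonian is

$$
\begin{aligned}
2M\langle H\rangle={}&\int_k(k^2+z_0)|\phi|^2+\int_{k,k'}\phi^\dagger(k)U(k,k')\phi(k')+C_0\Big|\int_k h\,\phi\Big|^2\\
&+\frac1\beta\int_{k,k'}(D_0-\mu^2)|\xi|^2+2\sqrt{\frac{2\lambda_0}{\beta}}\;\mathrm{Re}\int_{k,k'}\xi^*\,u(p)\,p\cdot\phi(k).
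\end{aligned}\tag{2}
$$

The form factors $h,u$ and the symmetric matrix kernel $U$ are real, smooth, compactly supported and invariant under rotations and parity. We take $u=1$ near the origin. Otherwise $U$ is an arbitrary short-range interaction, and $\lambda_0>0$ need not be small. As in Refs. [6,12], there is no direct $D\bar D$ or $D\pi$ interaction.

Eliminating $\xi$ produces the three-body denominator and the $D^*$ self-energy,

$$
D=D_0-\mu^2-\beta z=p^2-s,\qquad s=\mu^2-\beta(k^2-z),\qquad \Pi(k)=\int_{k'}\frac{u(p)^2\,pp^T}{D}. \tag{3}
$$

In the infinite volume $\Pi$ is a multiple of the unit matrix,

$$
\Pi=\Pi_0+\Pi_1s+\Pi_2(s),\qquad \Pi_2(s)=\frac{(-s)^{3/2}}{12\pi}+s^2\times(\text{smooth}). \tag{4}
$$

We renormalize by setting

$$
z_0=\lambda_0(\Pi_0+\Pi_1\mu^2),\qquad Z^{-1}=1+\lambda_0\beta\Pi_1,\qquad\lambda=Z\lambda_0. \tag{5}
$$

A $D^*$ at rest then has its pole at $z=-\lambda(-\mu^2)^{3/2}/12\pi+O(\mu^4)$. To this order $\lambda=12\pi M\Gamma/\mu^3$, where $\Gamma$ is the $D^*\to D\pi$ width. In terms of the axial coupling and the pion decay constant, $\lambda=\alpha Mg^2/f^2$. The inputs of Ref. [6] are $\delta=7.04$ MeV, $\Gamma=35.8$ keV, $M=965.0$ MeV and $\beta=0.1304$. They give $\mu=42.1$ MeV and $\lambda=3.44$ fm.

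Write $\phi=G\psi$ with $G=1/(k^2-z)$. Define $\int a\,d\rho=\int_kGa$ and $\langle a,a'\rangle=\int a^Ta'\,d\rho$. The Schrödinger equation becomes

$$
\mathcal K\psi+C_0h\langle h,\psi\rangle=0,\qquad (\mathcal K\psi)(k)=\sigma(k)\psi(k)+\int W(k,k')\psi(k')\,d\rho(k'), \tag{6}
$$

with

$$
\sigma=Z^{-1}-\lambda_0G\,(\Pi-\Pi_0-\Pi_1s),\qquad W=U-\lambda_0\,u(p)u(p')\frac{p\,p'^T}{D}. \tag{7}
$$

A subscript $0$ on $\mathcal K,\sigma,W,\rho$ or $\langle\cdot,\cdot\rangle$ refers to $L=\infty$ and $z=\mu=0$.

Our only dynamical assumption is that the theory is close to an $S$-wave resonance at threshold. Precisely, we assume that $\mathcal K_0$ is invertible on bounded functions and that the matrix function $\Psi=\mathcal K_0^{-1}h\mathbb 1$ satisfies

$$
\Psi(0)=N\mathbb 1\ne0,\qquad \langle h,\Psi\rangle_0=-\mathbb 1/C_*\ne0. \tag{8}
$$

At $C_0=C_*$, the only zero-energy solutions are then the three columns of $\Psi/k^2$. They form the $1^{++}$ triplet.

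## III. Strategy for extracting the energy levels

In a periodic box we put $Q=2\pi/L$, $k=Qn$ with $n\in\mathbb Z^3$, and

$$
z=Q^2x,\qquad \mu^2=Q^2y,\qquad G_n=\frac1{n^2-x},\qquad d_{nn'}=n^2+n'^2+2\alpha\,n\cdot n'-\beta x-y. \tag{9}
$$

We fix a *window* by three conditions:

- $y$ lies in a compact interval, of either sign.
- $x$ lies in a compact interval containing no value $n^2$. Any interval of negative $x$, where the bound-state level lies, is allowed.
- $|C_0-C_*|\le\text{const}/L$.

This is the XEFT regime, in which $\mu$ and the binding momentum are of order $1/L$. Error estimates refer to $L\to\infty$ with the other parameters fixed, and are uniform in the window.

Since $D_0\ge(1-\alpha)(k^2+k'^2)$, only finitely many $d_{nn'}$ can be small. We choose a finite set $\mathcal A$ of unordered pairs $j=\{n,n'\}$, invariant under the cubic group, such that $|d_{nn'}|\ge c>0$ for all other pairs. We keep the states in $\mathcal A$ explicitly and from now on omit them from $\Pi$ and $W$. They couple to $\phi$ through

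$$
B_j\phi=\frac{(n'+\alpha n)\cdot\phi(Qn)+(n+\alpha n')\cdot\phi(Qn')}{\sqrt{1+\delta_{nn'}}}. \tag{10}
$$

Define $v_j$ by $\langle v_j,\psi\rangle=QL^{-3}B_j(G\psi)$. This function is $O(Q)$ and is supported on at most two lattice points.

For large $L$ the operator $\mathcal K$ has a uniformly bounded inverse (Lemma 2 in Appendix A). We can therefore solve for $\psi$ in terms of $C_0\langle h,\psi\rangle$ and the amplitudes of the retained states. It follows that $z$ is an eigenvalue exactly when the finite matrix

$$
\mathcal M_{\rm ex}=\mathrm{diag}\Big(\frac{\mathbb 1}{C_0},\,-\frac{Q^2d_j}{\lambda_0}\Big)+\langle w,\mathcal K^{-1}w\rangle,\qquad w=(h\mathbb 1,\,v_j), \tag{11}
$$

is singular, and the multiplicities agree.

The reduced operator acting on $\phi$ is a Schur complement of $2MH-z$ with the $C_0$ term removed, so it decreases strictly with $z$. Each $d_j$ decreases as well. Hence $\mathcal M_{\rm ex}$ increases strictly, and the number of its positive eigenvalues counts the levels.

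## IV. Finite volume corrections to the binding energy

### A. The two-loop sum

We need the one-loop functions

$$
S(x)=\lim_{\Lambda\to\infty}\Big[\sum_{|n|<\Lambda}G_n-4\pi\Lambda\Big],\qquad 
\zeta_n=\lim_{\Lambda\to\infty}\Big[\sum_{|n'|<\Lambda}\frac1{d_{nn'}}-4\pi\Lambda\Big], \tag{12}
$$

and $S_2=dS/dx=\sum_nG_n^2$. Put $s_n=y-\beta/G_n$. By Poisson summation, $\zeta_n=-2\pi^2\sqrt{-s_n}$ at large $n$ up to exponentially small terms. Therefore

$$
t_n\equiv\Big(s_nG_n^2-\frac\beta\alpha G_n\Big)\zeta_n=\frac{A_1}{|n|}+\frac{A_3}{|n|^3}+O(|n|^{-5}), \tag{13}
$$

where

$$A_1=2\pi^2\beta^{3/2}\,\frac{1+\alpha}{\alpha},\qquad A_3=\frac{A_1}{2}\Big(x-\frac y\beta\Big)-2\pi^2\sqrt\beta\,y.$$

Let $c_1=-2.837297$ be the finite part of $\sum_{n\neq0}|n|^{-1}$, which is the constant of the two-body threshold expansion [10,11]. The finite part of $\sum_{n\ne0}n^{-2}$ is $\pi c_1$. We define

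$$
\begin{aligned}
J_1&=t_0+A_1c_1+\lim_{\Lambda\to\infty}\Big[\sum_{0<|n|<\Lambda}\Big(t_n-\frac{A_1}{|n|}\Big)-4\pi A_3\ln\Lambda\Big],\\
J_2&=\lim_{\Lambda\to\infty}\Big[\sum_{|n|,|n'|<\Lambda}\frac{G_nG_{n'}}{d_{nn'}}-\frac{8\pi^3\arcsin\alpha}{\alpha}\ln\Lambda\Big].
\end{aligned}\tag{14}
$$

The pion contribution is

$$
3\Phi=J_1+\omega J_2+4\pi^3(a_xx+a_yy)\ln\frac{\Lambda_0L}{2\pi},\qquad \omega=\frac{(1+\alpha^2)y-\beta^2x}{2\alpha}. \tag{15}
$$

Here $\Lambda_0$ is an arbitrary reference momentum, and

$$
a_x=\beta^{3/2}\frac{1+\alpha}\alpha-\beta^2\frac{\arcsin\alpha}{\alpha^2},\qquad 
a_y=(1+\alpha^2)\frac{\arcsin\alpha}{\alpha^2}-\sqrt\beta\,\frac{1+3\alpha}\alpha. \tag{16}
$$

The logarithm is the finite-volume counterpart of the two-loop ultraviolet divergences of Refs. [5,6].

For $j\in\mathcal A$ we introduce the row vector

$$b_j=\frac{G_n(n'+\alpha n)^T+G_{n'}(n+\alpha n')^T}{\sqrt{1+\delta_{nn'}}}.$$

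The function $\Phi_{\mathcal A}=\Phi-\frac13\sum_{j\in\mathcal A}|b_j|^2/d_j$ has no poles in the window.

### B. The quantization condition

Let $\epsilon=\lambda/(4\pi^2L)$. For the physical coupling, $\epsilon=0.087\ \text{fm}/L$.

**Theorem.** *Under assumption (8), there are constants $r_0,r_1$ and a function $\gamma(C_0)$ with $\gamma(C_*)=0$, all independent of $L$, with the following property. Define*

$$
F=S(x)+\pi L\Big(\gamma-\tfrac12r_0z+r_1\mu^2\Big)+\epsilon\,\Phi, \tag{17}
$$

*and let $F_{\mathcal A}$ be the same expression with $\Phi_{\mathcal A}$ in place of $\Phi$.*

*(a) Suppose that all $d_{nn'}$ with $n+n'\neq0$ are bounded away from zero in the window. Then the positive-parity levels are triplets, given by the roots of $F=0$ with an error $O(L^{-4}\ln L)$ in the energy.*

*(b) Without this restriction, all $C=+$ levels in the window are given, with their multiplicities, by the roots of $\det\mathcal M=0$, where*

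$$
\mathcal M=\begin{pmatrix}F_{\mathcal A}\mathbb 1&\sqrt\epsilon\,b^T\\ \sqrt\epsilon\,b&\epsilon\,BGB^T-d\end{pmatrix}. \tag{18}
$$

*Here $G=\mathrm{diag}(G_n)$ and $d=\mathrm{diag}(d_j)$. The error in the energy is $O(L^{-7/2})$.*

The correspondence between levels and roots is one-to-one, except within these errors of the ends of the interval. The short-range dynamics enters only through $\gamma$, $r_0$, $r_1$ and $\lambda$. A change of $\Lambda_0$ is compensated by $r_0$ and $r_1$.

### C. Proof

We write $\simeq$ for equality up to $O(Q^3\ln L)$ and up to terms $cz+c'\mu^2$. The letters $c,c'$ denote $L$-independent constants that may change from line to line. We put $I=S(x)/(4\pi^2L)$ and $\nu[a]=\int a\,d\rho-\int a\,d\rho_0$. By cubic symmetry, the $3\times3$ matrix elements below are multiples of $\mathbb 1$, and we treat them as numbers.

Let $\theta$ be a smooth radial cutoff equal to 1 near $k=0$. Appendix A shows that $\Psi=N\theta+\tilde\Psi$, where $\tilde\Psi$ is an even symbol of order 1. This means that it behaves like $|k|$, together with its derivatives. With $R=h-\mathcal K\Psi$, we have the identity

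$$
\langle h,\mathcal K^{-1}h\rangle=2\langle h,\Psi\rangle-\langle\Psi,\mathcal K\Psi\rangle+\langle R,\mathcal K^{-1}R\rangle. \tag{19}
$$

*The first two terms.* For $a=\theta$ or $a=\tilde\Psi$, we claim that

$$
\langle\tilde\Psi,\mathcal Ka\rangle\simeq\langle\tilde\Psi,\mathcal K_0a\rangle_0+\nu[\tilde\Psi]\,(\mathcal K_0a)(0)+(\mathcal K_0\tilde\Psi)(0)\,\nu[a]. \tag{20}
$$

To see this, insert Eq. (A4) and apply Eq. (A2) to each of its terms.

- The term $\mathcal K_0a$ gives the first two terms of (20), because $\tilde\Psi^T[\mathcal K_0a-(\mathcal K_0a)(0)]$ has order 2.
- The term $W_0(k,0)\nu[a]$ gives the third, because $\nu[a]=O(Q)$ and $\tilde\Psi(0)=0$.
- The terms $za_1+\mu^2a_2$ give $cz+c'\mu^2+O(Q^3)$.
- The remainder is bounded by a constant times $Q^3\int_{|k|\ge Q}d^3k/|k|^3=O(Q^3\ln L)$.

The remaining matrix element is computed in Appendix B:

$$
\langle\theta,\mathcal K\theta\rangle\simeq\langle\theta,\mathcal K_0\theta\rangle_0+2\nu[\theta](\mathcal K_0\theta)(0)-\frac1Z\Big[I+\frac{\lambda Q^2}{(2\pi)^6}\Phi_{\mathcal A}\Big]+cI^2. \tag{21}
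$$

Since $\mathcal K_0\Psi=h$, the terms containing $\nu$ in $\langle\Psi,\mathcal K\Psi\rangle$ add up to $2h(0)\nu[\Psi]$. Since $(h-h(0))\Psi$ has order 2, we also have $\langle h,\Psi\rangle\simeq\langle h,\Psi\rangle_0+h(0)\nu[\Psi]$. The nonuniversal quantity $\nu[\Psi]$ therefore cancels in (19).

*The last term.* Let $e(k)=W_0(k,0)$. Lemma 1 and Eq. (A2) give $R=-NIe+R'$, with

$$\|R'\|_\infty=O(Q),\qquad\int|R'|\,d|\rho|=O(Q^2\ln L).$$

By Lemma 2, $\langle R,\mathcal K^{-1}R\rangle\simeq N^2I^2\langle e,\mathcal K^{-1}e\rangle$. Applying both lemmas to the even symbol $\mathcal K_0^{-1}e$ gives $\mathcal K^{-1}e=\mathcal K_0^{-1}e+O(Q)$. The last term of (19) is thus $\simeq cI^2$.

*The upper block.* With $\tau=(Z/N^2)(1/C_0-1/C_*)=O(Q)$, we have shown that

$$
\frac Z{N^2}\Big[\frac1{C_0}+\langle h,\mathcal K^{-1}h\rangle\Big]\simeq\tau+I+cI^2+\frac{\lambda Q^2}{(2\pi)^6}\Phi_{\mathcal A}. \tag{22}
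$$

Multiplication by $1+c(\tau-I)$ replaces $cI^2$ by $c\tau^2$ at this accuracy. Set $\gamma=4\pi(\tau+c\tau^2)$, and define $r_0,r_1$ by the terms linear in $z$ and $\mu^2$. After multiplication by $4\pi^2L$, the upper block of (11) is $F_{\mathcal A}+O(L^{-2}\ln L)$.

*The other blocks.* On the support of $v_j$ we have $\mathcal K^{-1}h=N+O(Q)$ and $\sigma=Z^{-1}+O(Q)$. Also $\int|v_j|\,d|\rho|=O(Q^2)$, so $\mathcal Kv_j=Z^{-1}v_j+O(Q^2)$. Lemma 2 then gives

$$
\langle v_j,\mathcal K^{-1}h\rangle=\frac{N}{2\pi L^2}\,[\,b_j+O(Q)\,],\qquad
\langle v_i,\mathcal K^{-1}v_j\rangle=\frac Z{L^3}\,[\,(BGB^T)_{ij}+O(Q)\,].
$$

Multiply the upper rows and columns of (11) by $2\pi\sqrt{LZ[1+c(\tau-I)]}/N$, and the others by $\sqrt{\lambda_0}/Q$. The result is $\mathcal M+O(L^{-3/2})$.

*Location of the levels.* This rescaling preserves the number of positive eigenvalues. Moreover,

$$d\mathcal M/dx=\mathrm{diag}(S_2,\beta)+o(1)\ge c>0.$$

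By Weyl's inequality, the number of positive eigenvalues of $\mathcal M_{\rm ex}(x)$ lies between those of $\mathcal M(x\mp c'L^{-3/2})$. Since $E=Q^2x/2M$, this proves (b).

For (a), choose $\mathcal A$ to contain only pairs $\{n,-n\}$. They have $b_j=0$ and negative parity. The positive-parity block is then the upper one, with $F_{\mathcal A}=F$ and error $O(L^{-2}\ln L)$. The same counting argument applies. ∎

### D. Relation to the infinite volume

The constants $\gamma,r_0,r_1$ are built from infinite-volume integrals only. If sums are replaced by integrals, with $c_1\to0$, the same estimates apply to a bound state below both thresholds. Equation (17) then becomes the NLO pole equation, with the same constants. The complex pole of the physical $X$ is obtained by analytic continuation, as in Ref. [6]. We claim no error bound for that continuation.

For isospin-symmetric simulations, the isoscalar sector has a single three-body isospin state, again with symmetric $\xi$. The theorem applies with $\Gamma$ the total $D^*\to D\pi$ width, which multiplies $\lambda$ by 3. The same holds for the isoscalar $DD^*$ channel of the $T_{cc}$.

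## V. Results

### A. Recoil corrections

Let $J_2^{\rm st}$ denote $J_2$ at $\alpha=1$. Appendix C shows that, for $y<1$,

$$
3\Phi=y\big[S(y)S_2(x)+J_2^{\rm st}\big]-4\pi^2\sqrt\beta\;\Xi(y)+4\pi^3(a_xx+a_yy)\ln\frac{\Lambda_0L}{2\pi}+O(\beta). \tag{23}
$$

This holds up to terms linear in $x$ and $y$, which redefine $r_0$ and $r_1$. The new function is

$$
\Xi(y)=c_1+\sum_{q\ne0}\Big[\frac{q^2}{(q^2-y)^{3/2}}-\frac1{|q|}-\frac{3y}{2|q|^3}\Big]. \tag{24}
$$

The first term of (23) reproduces Ref. [12]. Its part $yS(y)S_2$ shifts the level by $-g^2\mu^2S(y)/(24\pi^2f^2L)$, which is the $D^*$ self-energy in the box. The sum $J_2^{\rm st}$ is their $S^{\rm(IV)}$, up to its subtraction. It gives the exchange contribution to their binding energy, which is measured from the shifted threshold.

The second term shows that the static approximation has a relative error of order $\sqrt\beta\simeq\sqrt{2m_\pi/m_D}$, rather than $m_\pi/m_D$. Square roots of the mass ratio are known from meson–deuteron scattering [21]. Here the term grows like $(1-y)^{-3/2}$ towards the first three-body level.

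The effect on the logarithm is large. For physical masses, Eq. (16) gives

$$
a_y=1.11,\qquad a_x=0.074,
$$

while the static values are $a_y=\pi$ and $a_x=0$. At fixed $\lambda$, the static calculation overestimates the $\mu^2\ln L$ term by a factor 2.8.

### B. The level at the $D^*$ decay threshold

Take $\gamma=\mu=0$. The lowest root of $S$ is $x_0=-0.095901$, with $S_2(x_0)=123.82$ [11]. The first term of (23) tends to $-2S_2$, and the $O(\beta)$ term is proportional to $S(x)$ (Appendix C). Solving (17) gives

$$
E=\frac{2\pi^2x_0}{ML^2}+\frac1{ML^3}\left\{\frac{4\pi^5x_0}{S_2}\,\bar r+\frac\lambda3\Big[1+\frac{2\pi^2c_1}{S_2}\sqrt\beta+O(\beta^{3/2})\Big]\right\}+O\Big(\frac{\ln^2L}{L^4}\Big). \tag{25}
$$

Here $\bar r$ is the redefined $r_0$, including the term $-(\lambda a_x/6\pi^2)\ln(\Lambda_0L/2\pi)$. The coefficient of this logarithm is only 0.004 fm.

The square bracket equals $1-0.452\sqrt\beta=0.84$. Its leading term arises because a pion at rest does not couple to the state, and it is contained in the sums of Ref. [12]. With the physical $\lambda$ and $L=5$ fm, the displayed pion term raises the level by 0.31 MeV. This exceeds the binding energy of the $X$.

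For the lowest level, the pion term acts like a change of $-1.0$ fm in the effective range. Equation (25) also holds at the next root, $x=0.472895$ with $S_2=39.76$ [11], where the equivalent change is only $+0.04$ fm. No single effective range can therefore absorb it.

### C. Three-body crossings

With $q=n+n'$, we have

$$d_{nn'}=\alpha q^2+(1-\alpha)(n^2+n'^2)-\beta x-y.$$

Pairs with $q\ne0$ thus satisfy $d_{nn'}\ge1-\beta x-y$. Equality holds only for the six pairs $\{0,\hat e\}$, where $\hat e$ is a lattice unit vector. A level with $x<0$ consequently meets no three-body state of positive parity for $L<2\pi/\mu\approx29$ fm.

At the first crossing we include these six pairs in $\mathcal A$. Put $G_0=-1/x$ and $G_1=1/(1-x)$. Then

$$b_{\hat e}=(G_0+\alpha G_1)\,\hat e^T,\qquad (BGB^T)_{\hat e\hat e'}=G_0\,\hat e\cdot\hat e'+\alpha^2G_1\delta_{\hat e\hat e'}.$$

In the channel of the $X$, the determinant of (18) reduces to

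$$
F_{\mathcal A}\,\big[\,y+\beta x-1+\epsilon(2G_0+\alpha^2G_1)\,\big]=2\epsilon\,(G_0+\alpha G_1)^2. \tag{26}
$$

The divergence of Ref. [12] is thus an avoided crossing. To leading order in $\epsilon$, the minimal gap is

$$
\Delta E=\frac{2\pi^2}{ML^2}\,(G_0+\alpha G_1)\sqrt{\frac{8\epsilon}{\beta S_2}}. \tag{27}
$$

It scales as $L^{-5/2}$ and is parametrically larger than the NLO shift. Higher crossings follow from (18) in the same way. Recoil is essential here. In the static limit all states with the same pion momentum are degenerate, so no finite set $\mathcal A$ exists.

## VI. Conclusion and Outlook

We have obtained the finite-volume spectrum of the $X(3872)$ in Galilean-invariant XEFT. Equation (17) contains the result of Ref. [12] as its static limit, and Eq. (18) continues it through the volumes where that result diverges. Both hold for any pion coupling, with proven error estimates. Recoil changes the $1/L^3$ pion term at the decay threshold by about 16%, and the leading logarithm by almost a factor of three.

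The theorem concerns the Hamiltonian (2). It does not bound relativistic corrections, the charged channels away from the isospin limit, inelastic channels, or direct $D\bar D$ and $D\pi$ interactions. We have not computed the constants in the error terms or tabulated $\Phi$. The general conditions of Refs. [13,14] cover more interactions and have exponentially small errors. Equations (17), (25) and (26) provide explicit benchmarks for their numerical solution near the physical pion mass. Moving frames and $D\bar D$ rescattering are natural next steps.

## Appendix A: Estimates for the operator $\mathcal K$

All kernels vanish outside a fixed ball. Outside it $\sigma>0$ for large $L$, so $\psi$ vanishes there. We work on this ball.

A *symbol of order $m$* is a compactly supported function that is smooth for $k\neq0$ and satisfies $|\partial^ja|\le C_j|k|^{m-|j|}$ for all $j$. At the origin, a symbol of positive order vanishes, and a symbol of order 0 may take any bounded value. For $m>-3$,

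$$
\Big|L^{-3}\sum_{|k|\ge Q}a-\int\frac{d^3k}{(2\pi)^3}\,a\Big|\le CQ^{m+3}. \tag{A1}
$$

To prove this, split $a$ smoothly at $|k|\sim Q$. Bound the inner part by its modulus, and treat the outer part by Poisson summation and repeated integration by parts. The argument also applies to shifted lattices. The constant $C$ is controlled linearly by finitely many $C_j$.

Inserting $G=k^{-2}+zk^{-4}+z^2k^{-4}G$ for $k\ne0$ gives

$$
\nu[a]=\begin{cases}O(Q),&m=0,\\ O(Q^2\ln L),&m=1,\\ z\int\frac{d^3k}{(2\pi)^3}\,a/k^4+O(Q^3),&m=2.\end{cases} \tag{A2}
$$

Poisson summation applied to $(\theta-1)G$ gives $\nu[\theta]=I+cz+O(Q^4)$. Hence

$$
\nu[a]=a(0)I+cz+O(Q^3)\qquad\text{for smooth even }a. \tag{A3}
$$

*Regularity.* Since $D_0$ is positive definite, $|\partial^jW_0|\le C_j(|k|+|k'|)^{-|j|}$. By parity, when $W_0$ acts on even functions it may be replaced by its part $W_0^{\rm e}$ that is even in each argument. This part satisfies

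$$W_0^{\rm e}(k,k')-W_0(k,0)=O\Big(\frac{k'^2}{(|k|+|k'|)^2}\Big),$$

with the corresponding bounds on derivatives. The same holds with $k$ and $k'$ interchanged.

Integrating the latter bound against $d\rho_0(k')$ shows that, for bounded even $a$, the function $\int W_0a\,d\rho_0$ is a constant times $\theta$ plus a symbol of order 1. On the ball, the same form holds for

$$\sigma_0=1+\frac{\lambda_0\beta}{3}\int_p\frac{u^2}{p^2+\beta k^2}\ge1,\qquad \sigma_0(0)=Z^{-1}.$$

Therefore $\mathcal K_0$ and $\mathcal K_0^{-1}$ preserve the even symbols of order 0. They also preserve the subclass consisting of a constant times $\theta$ plus an even symbol of order 1. In particular, $\Psi$ belongs to this subclass.

**Lemma 1.** *Let $a$ be an even symbol of order 0. There are $L$-independent symbols $a_1,a_2$ of order $-1$ such that, at lattice points $k\ne0$,*

$$
\mathcal Ka=\mathcal K_0a+W_0(k,0)\,\nu[a]+za_1+\mu^2a_2+O(Q^3/k^2). \tag{A4}
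$$

*Moreover, $\mathcal Ka-\mathcal K_0a=O(Q)$ at all lattice points, including $k=0$.*

*Proof.* As a function of $k'$, the product $[W_0^{\rm e}(k,k')-W_0(k,0)]a(k')$ is a symbol of order 2 with constants $O(k^{-2})$. By (A2), its $\nu$ is $z$ times a symbol of order $-1$ in $k$, plus $O(Q^3/k^2)$.

All terms kept in $W$ have $|D|\ge cD_0$, and the finitely many omitted terms have momenta $O(Q)$. Hence

$$W-W_0=(\mu^2+\beta z)W_1+O\big(Q^4(|k|+|k'|)^{-4}\big),$$

where $|\partial^jW_1|\le C_j(|k|+|k'|)^{-2-|j|}$. By (A2), $\int W_1a\,d\rho$ is a symbol of order $-1$ plus $O(Q/k^2)$. The remainder integrates to $O(Q^4/|k|^3)$.

It remains to treat $\sigma$. If $|k|/Q$ exceeds a large constant, then $-s\ge\beta k^2/2$. The summand of $\Pi$ is then a symbol of order 0 in $p$, uniformly in $k$, and (A1) gives

$$\Pi-\Pi_0-\Pi_1s=\Pi_2(s)+O(Q^3).$$

For smaller $k$, the terms with $p=O(Q)$ contribute $O(Q^3)$. In the other terms we expand $1/D=p^{-2}+sp^{-4}+O(Q^4p^{-6})$ and use (A1). This gives $\Pi-\Pi_0-\Pi_1s=O(Q^3)$.

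Expanding $G\Pi_2(s)$ to first order in $z$ and $\mu^2$ now shows that $\sigma-\sigma_0$ has the form of the last three terms of (A4). Finally, at all lattice points,

$$
\sigma-\sigma_0=O(Q),\qquad \int|W-W_0|\,d|\rho|=O(Q). \tag{A5}
$$

Together with (A2), this proves the last assertion. ∎

**Lemma 2.** *For large $L$, $\mathcal K^{-1}$ is bounded in the supremum norm, uniformly in the window.*

*Proof.* Otherwise there is a sequence with $L\to\infty$, $\|\psi\|_\infty=1$ and $\|\mathcal K\psi\|_\infty\to0$. By (A5), $\psi$ differs by $o(1)$ from

$$\chi(k)=-\sigma_0(k)^{-1}\int W_0(k,k')\psi(k')\,d\rho(k'),$$

which is defined on the whole ball. We have $|W_0(k,k')-W_0(l,k')|\le C\min(1,|k-l|/|k'|)$. The functions $\chi$ are therefore equicontinuous up to $O(Q)$.

By the Arzelà–Ascoli argument, a subsequence converges uniformly to a continuous function of norm 1. The Riemann sums converge, so $\mathcal K_0$ annihilates this limit. This contradicts the invertibility of $\mathcal K_0$. ∎

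## Appendix B: Calculation of the pion contribution

Choose the support of $\theta$ so small that $u(p)=u(p')=1$ when $k$ and $k'$ lie in it. We calculate with all three-body terms included. The remainders do not involve the finitely many terms in $\mathcal A$, so omitting those terms only changes $\Phi$ into $\Phi_{\mathcal A}$. With $\theta'=\theta(k')$ and $G'=G(k')$,

$$
\langle\theta,\mathcal K\theta\rangle=\frac1Z\int\theta^2d\rho+\iint\theta U\theta'\,d\rho\,d\rho'-\frac{\lambda_0}3(P_{\rm s}+P_{\rm e}), \tag{B1}
$$

where

$$P_{\rm s}=\int_k\theta^2G^2\,\mathrm{tr}(\Pi-\Pi_0-\Pi_1s),\qquad P_{\rm e}=\int_{k,k'}\theta\theta'GG'\,\frac{p\cdot p'}D.$$

By (A3), the first two terms of (B1) are

$$\simeq\text{const}+I\Big[Z^{-1}+2\int U(0,k)\,\theta\,d\rho_0\Big]+cI^2.$$

*Self-energy.* Write $p^2/D=1+s/D$ and $\zeta(k)=Q\zeta_n/(2\pi)^3$. The summands $u^2$ and $(u^2-1)/D$ are smooth, so their sums equal the integrals up to any power of $Q$. Thus

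$$\mathrm{tr}(\Pi-\Pi_0-\Pi_1s)=s\zeta+s^2\times(\text{smooth}).$$

Since $G^2s^2=(\mu^2G-\beta)^2$, the second part contributes $\simeq\text{const}$. Hence $P_{\rm s}\simeq\text{const}+\int_k\theta^2G^2s\,\zeta$.

*Exchange.* We reduce the numerator, as one does in the infinite volume [5,6]:

$$
p\cdot p'=\frac{1+\alpha^2}{2\alpha}D-\frac\beta{2\alpha}\Big(\frac1G+\frac1{G'}\Big)+Q^2\omega. \tag{B2}
$$

Let $c_\theta=\int\theta\,d\rho_0$. Then $\int\theta\,d\rho\simeq c_\theta+I$. Also, $\int_{k'}\theta'/D-\zeta(k)$ is smooth and even in $k$, smooth in $z$ and $\mu^2$, and equal to $c_\theta$ at $k=z=\mu=0$. Using (A3), we find

$$
P_{\rm e}\simeq\text{const}+2\alpha c_\theta I+cI^2-\frac\beta\alpha\int_k\theta G\zeta+Q^2\omega\int_{k,k'}\frac{\theta\theta'GG'}D. \tag{B3}
$$

The angular average of $W_0(0,k)-U(0,k)$ is $-\lambda_0\alpha/3$ on the support of $\theta$. The terms linear in $I$ in (B1) therefore add up to $I[2(\mathcal K_0\theta)(0)-Z^{-1}]$, as stated in (21).

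*Removing the cutoff.* The two terms containing $\zeta$ are $Q^2/(2\pi)^6$ times the sum of $t_n$, with a smooth cutoff at $|n|\sim1/Q$. By (13), they are

$$\simeq\text{const}+\frac{Q^2}{(2\pi)^6}\Big[J_1+4\pi A_3\ln\frac{\Lambda_0}Q\Big].$$

For the double sum, replace $\theta(Qn)$ by $\theta(\Lambda_0n/\Lambda)$ and differentiate with respect to $\ln\Lambda$. One of the two momenta is then of order $\Lambda$. By (A2), the derivative equals the corresponding integral at $x=y=0$, up to $O(1/\Lambda)$. This integral is

$$
8\pi^2\int_{-1}^1dv\int_0^{\pi/2}\frac{d\varphi}{1+\alpha v\sin2\varphi}=8\pi^2\int_{-1}^1dv\,\frac{\arccos\alpha v}{\sqrt{1-\alpha^2v^2}}=\frac{8\pi^3\arcsin\alpha}\alpha.
$$

Integrating over $\ln\Lambda$ shows that the subtracted sum converges, with error $O(1/\Lambda)$. The difference between smooth and sharp cutoffs tends to an integral independent of $x$ and $y$. The limit is therefore $J_2$ plus a constant, and this constant multiplies the linear function $Q^2\omega$.

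The logarithms combine to $4\pi A_3+8\pi^3\omega\arcsin(\alpha)/\alpha=4\pi^3(a_xx+a_yy)$. By Lemma 1, the total constant is $\langle\theta,\mathcal K_0\theta\rangle_0$. This proves (21).

## Appendix C: Expansion in the recoil

Let $\eta=1-\alpha$ and $q=n+n'$. We drop terms linear in $x$ and $y$. The denominators can be written as

$$
d_{nn'}=a_q+\eta\,(G_n^{-1}+G_{n'}^{-1}),\qquad a_q=\alpha q^2-y+\eta^2x. \tag{C1}
$$

In the $q=0$ terms of $J_1+\omega J_2$, the denominator cancels against the numerator. These terms add up exactly to $-(1+\alpha)^2S_2/2\alpha=-2S_2+O(\beta^2)$. We denote the sums over $q\neq0$ by a bar.

*The sum $\bar J_1$.* Let $Y(v)$ be the finite part of $\sum_{q\ne0}(q^2+v)^{-1}$. The denominators in $\bar\zeta_n$ are $(q-\eta n)^2+v_n-y$, with $v_n=\beta/G_n$. Put $m^2=\beta n^2$. Taylor expansion in $\eta n$ for bounded $m$, and Poisson summation for large $m$, give

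$$\bar\zeta_n=Y(v_n-y)+O\big(\eta\,m^2(1+m^2)^{-2}\big).$$

The remainder contributes $O(\beta^{3/2})$ to $\bar J_1$.

Define $Y_1$ and $Y_2$ by $Y(v-y)=Y(-y)+vY_1(v)$ and $Y_1(v)=Y_1(0)+vY_2(v)$. With $\kappa=1+1/\alpha$, the summand becomes

$$
yY(-y)G_n^2+\beta\,[\,yY_1(0)-\kappa Y(-y)\,]\,G_n+\beta^2\,[\,yY_2(v_n)-\kappa Y_1(v_n)\,].
$$

The first term sums to $yY(-y)S_2$, and the second to $O(\beta)\,S(x)$. The third is a smooth function of $\sqrt\beta\,n$, so its sum equals its integral. Up to $O(\beta^{3/2})$, this is the finite part of

$$4\pi\sqrt\beta\int_0^\infty dm\,[\,yY_1(m^2)-2Y(m^2-y)\,].$$

After two derivatives with respect to $y$, we may integrate term by term. The constant at $y=0$ follows from

$$Y(m^2)=-2\pi^2m-m^{-2}+\pi\sum_{l\ne0}\frac{e^{-2\pi m|l|}}{|l|},$$

whose finite-part integral is $Y(0)/2=\pi c_1/2$. With the sums understood as finite parts, we obtain

$$
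\bar J_1=yY(-y)S_2-2\pi^2\sqrt\beta\sum_{q\ne0}\Big[\frac2{(q^2-y)^{1/2}}+\frac y{(q^2-y)^{3/2}}\Big]+O(\beta)\,S(x)+O(\beta^{3/2}). \tag{C2}
$$

*The sum $\bar J_2$.* Its derivatives converge absolutely. By (C1),

$$G_nG_{n'}\Big(\frac1{d_{nn'}}-\frac1{a_q}\Big)=-\eta\,\frac{G_n+G_{n'}}{a_q\,d_{nn'}}.$$

Hence $\partial_x\bar J_2$ differs from its static value by $O(\eta)\sum_{q\ne0}|q|^{-4}=O(\beta)$. For the other derivative,

$$
\partial_y\bar J_2-\partial_y\bar J_2^{\rm st}=-2\eta\sum_{q\ne0}\sum_nG_n\,\frac{a_q+d_{nn'}}{a_q^2\,d_{nn'}^2}+O(\beta).
$$

In the inner sum, replace $d_{nn'}$ by $a_q+2\eta n^2$. The two differ by $O(\eta q^2+\eta|q||n|)$, so the inner sum changes by $O(|q|^{-5})$. Replacing $\sum_nG_n$ by $\int d^3n/n^2$ then costs $O(|q|^{-6})$. Both errors are summable over $q$. The integral equals $3\pi^2a_q^{-5/2}/\sqrt{2\eta}$. Therefore

$$
\bar J_2=\bar J_2^{\rm st}-2\pi^2\sqrt\beta\sum_{q\neq0}(q^2-y)^{-3/2}+\text{const}+O(\beta). \tag{C3}
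$$

Finally, we use $\omega=y+O(\beta^2)$, $yS(y)=yY(-y)-1$ and $yJ_2^{\rm st}=y\bar J_2^{\rm st}-S_2$. Equations (C2) and (C3) then give (23). At $y=0$ we have $\omega=O(\beta^2)$, so the remainder is $O(\beta)S(x)+O(\beta^{3/2})$, as used in (25).
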